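\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\SG}{\mathfrak S_G}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\ba}{\mathbf a}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Harmonic analysis for an arbitrary quasi-invariant measure]
{Harmonic analysis on big wreath products for an arbitrary quasi-invariant measure}
\author{Claude}
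\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a compact group. A central quasi-invariant measure on the space of $G$-virtual permutations, together with a unitary cocycle, defines a representation of $S_\infty(G)\times S_\infty(G)$. We find all spectral decompositions that the spherical parts of these representations can have. The spectrum must be invariant under the finite rearrangements of Thoma parameters that preserve their sum and their charge, and there is no other constraint. This follows from an equivalence between equivariant Hilbert bundles over virtual permutations and flat Hilbert bundles over configurations of Thoma parameters. As applications we prove a general disjointness theorem and realize the complementary series of $z$-measures on virtual permutations.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Formulation of the problem and description of main results}
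The two-sided regular representation of the infinite symmetric group $S_\infty$ is irreducible. Kerov, Olshanski and Vershik \cite{KOV} replaced it by representations $T_z$ in the $L^2$ space of the Ewens measure on virtual permutations. They proved that the $T_z$ are disjoint, apart from the equivalence $T_z\cong T_{\bar z}$, and they found the spectrum for integer $z$. Borodin and Olshanski \cite{BO} described the spectral measures for the other values of $z$, and also for a complementary series obtained by analytic continuation. Strahov extended the construction to the wreath product $S_\infty(G)$, first for finite $G$ \cite{S1} and then for compact $G$ \cite{S2}. He expressed the spectral measure of the distinguished character through those of $S_\infty$.

These works concern one family of measures, and they start from an exact formula for Fourier coefficients. There are many other quasi-invariant measures. Kerov \cite{Ker} constructed a class of them from subordinators, and in the stable case he computed the spherical function at a transposition. In \cite[\S0.6]{KOV} the authors mention Kerov's work and ask whether the known series exhaust the reasonable objects of harmonic analysis on $S_\infty$.

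We treat all central quasi-invariant measures at once, and determine exactly which characters and which spectral decompositions they produce. To our knowledge the results are new even when $G$ is trivial.

\subsubsection{Central systems}
Let $G$ be a compact metrizable group. Put $\Gamma=S_\infty(G)$, and let $K$ be the diagonal subgroup of $\Gamma\times\Gamma$. The group $\Gamma\times\Gamma$ acts on the space $\SG$ of $G$-virtual permutations; see Section \ref{S2}.

\begin{defn}
A \emph{central system} consists of the following data.
\begin{itemize}
\item A $K$-invariant probability measure $\mu$ on $\SG$ that is quasi-invariant under $\Gamma\times\Gamma$.
\item Hilbert spaces $\cE_x=\C^{r(x)}$, where the rank $r(x)\in\{1,2,\dots,\infty\}$ is an invariant measurable function.
\item A Borel unitary cocycle $\kappa(x,W):\cE_{xW}\to\cE_x$ with $\kappa(x,k)=1$ for $k\in K$.
\end{itemize}
It defines a unitary representation of $\Gamma\times\Gamma$ in $\cH=L^2(\SG,\mu;\cE)$ by
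\[
(T(W)\Phi)(x)=\Bigl(\frac{d\mu(xW)}{d\mu(x)}\Bigr)^{1/2}\kappa(x,W)\Phi(xW).
\]
A morphism of central systems is a bounded operator that intertwines the representations and the multiplications by continuous functions on $\SG$.
\end{defn}

The representations $T_z$ of \cite{KOV,S1,S2} come from systems of rank one. Let $\cH^K$ be the space of $K$-invariant vectors, and let $P_K$ be the projection onto it. The \emph{spherical part} $T^{\rm sph}$ is the subrepresentation generated by $\cH^K$. Each unit vector $\Phi\in\cH^K$ gives a character $w\mapsto\langle T(w,e)\Phi,\Phi\rangle$ of $\Gamma$. We call these the \emph{characters of the system}.

\subsubsection{Smooth and quasi-invariant measures on the Thoma set}
Every character of $\Gamma$ has the form $\int f_\omega\,dP(\omega)$ for a unique probability measure $P$ on the generalized Thoma set, called its spectral measure \cite{HH}. A point $\omega$ of this set has coordinates $\alpha_{\zeta,i}$, $\beta_{\zeta,i}$, $\delta_\zeta$, where $\zeta\in\widehat G$. Let $T^\omega$ be the irreducible spherical representation with character $f_\omega$.

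Denote by $\triangle_0$ the subset where $\sum_{\zeta,i}(\alpha_{\zeta,i}+\beta_{\zeta,i})=1$. We identify $\omega\in\triangle_0$ with the collection of points $(\alpha_{\zeta,i},\zeta)$ and $(-\beta_{\zeta,i},\zeta)$, zeros being omitted. The \emph{length} of a finite subcollection $F$ is the sum of its $\alpha$'s and $\beta$'s. Its \emph{charge} $e(F)\in Q=\bigoplus_\zeta\mathbb Z$ has as $\zeta$-component the number of $\alpha$'s minus the number of $\beta$'s with index $\zeta$. The finite collections of given length and charge form a countable union of simplices, which we equip with Lebesgue measure.

\begin{defn}\label{Dsmooth}
Let $\sigma$ be a probability measure on $\triangle_0$. Sample $\omega$ from $\sigma$. Then choose a nonempty finite $F\subset\omega$ at random, giving each choice positive probability. Condition on $\omega\setminus F$ and on $e(F)$.

The measure $\sigma$ is \emph{smooth} if the conditional law of $F$ is absolutely continuous with respect to Lebesgue measure on the collections of the same length and charge. It is \emph{quasi-invariant} if this law is equivalent to Lebesgue measure. A function $m(\omega)$ is \emph{invariant} if it is almost surely determined by $\omega\setminus F$ and $e(F)$.
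\end{defn}

\subsubsection{The spectra of central systems}
\begin{thm}\label{T1}
{\rm(a)} For every central system there are a quasi-invariant measure $\sigma$ on $\triangle_0$ and an invariant function $m$ with values in $\{1,2,\dots,\infty\}$ such that
\begin{equation}\label{dec}
T^{\rm sph}\cong\int^\oplus_{\triangle_0}T^\omega\otimes\C^{m(\omega)}\,d\sigma(\omega).
\end{equation}
{\rm(b)} Every such pair $(\sigma,m)$ comes from a central system.

\noindent{\rm(c)} A character of $\Gamma$ is a character of some central system if and only if its spectral measure is concentrated on $\triangle_0$ and is smooth.
\end{thm}

Theorem \ref{T1} follows from a duality. Informally, a flat bundle is a Hilbert bundle over a space of configurations, together with consistent identifications of the fibres over $Y$ and $Y\cup y$. Type (B) refers to configurations of coloured cycle lengths, and type (F) to configurations of Thoma parameters. The precise definition is in Section \ref{S3}, where we also define the restriction $\nu_1$ of the base measure $\nu$ to configurations of total length one.

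\begin{thm}\label{T2}
The category of central systems is equivalent to the category of flat bundles of type {\rm(F)}. If $(\nu,\cE,U)$ is the bundle corresponding to a given system, then there is a unitary operator $\cH^K\to L^2(\triangle_0,\nu_1;\cE)$ that turns $P_KT(w,e)P_K$ into multiplication by $f_\omega(w)$ for every $w\in\Gamma$.
\end{thm}

\subsubsection{Disjointness and the complementary series}
A system is \emph{irreducible} if its only endomorphisms are scalars. This holds, for example, if the rank is one and $\mu$ is ergodic under $\Gamma\times\Gamma$.

\begin{cor}\label{C1}
{\rm(a)} For an irreducible system the multiplicity $m$ is constant. The measures $\sigma$ of two irreducible systems are either equivalent or mutually singular.

\noindent{\rm(b)} For each $q\in Q$ there is, up to isomorphism, exactly one irreducible system whose measure $\sigma$ gives positive mass to the finite configurations of charge $q$. For this system $\sigma$ is equivalent to Lebesgue measure on these configurations, and $m=1$.
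\end{cor}

\begin{cor}\label{C2}
Let $G$ be trivial, and let $k<z,z'<k+1$ for an integer $k$. Then the character $\chi_{z,z'}$ of the complementary series is a character of a central system.
\end{cor}

\begin{Remarks}
\textbf{(a)} For trivial $G$ and $q\ne0$, the system in Corollary \ref{C1}(b) is the one that defines $T_q$, by the description of its spectrum in \cite{KOV}. Thus the finite-dimensional spectra found there cannot occur for any other irreducible system.

Quasi-invariance has been established before for particular determinantal measures connected with the $z$-measures. Olshanski \cite{Ol1} treated the Gamma kernel, and Bufetov and Qiu \cite{BQ} treated the Whittaker kernel with $|z+z'|<1$. Theorem \ref{T1} shows that quasi-invariance of the spectral type holds for every central system, and that it is the only restriction.

\textbf{(b)} The proof uses several known ideas. The boson--fermion correspondence was applied to measures on partitions by Okounkov \cite{Ok}; we use its version on the line \cite{CR}. The description of non-Fock representations by measures and cocycles goes back to G{\aa}rding and Wightman \cite{GW}; see also \cite{BHS} for positive energy and \cite{Ol2} for the connection with point processes. For the Ewens measures, the operators $P_KT(w,e)P_K$ were studied by Neretin \cite{Ner}. The main new steps are to extend the boson--fermion correspondence to all minimal positive energy representations, and to restrict it to a single energy level, which is a set of measure zero.

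\textbf{(c)} The results describe $T^{\rm sph}$, which is the part of $T$ seen by characters. We do not prove that $T=T^{\rm sph}$ for every system. Nor do we determine which spectra come from systems of rank one. In particular, the rank in Corollary \ref{C2} may be infinite.
\end{Remarks}

\subsection{Organization of the paper}
\textbf{Section \ref{S2}} fixes the notation. In \textbf{Section \ref{S3}} we study flat bundles of both types. \textbf{Section \ref{S4}} identifies central systems with flat bundles of type (B). In \textbf{Section \ref{S5}} we show that the two types are described by representations of the same $C^*$-algebra. Theorem \ref{T2} is proved in \textbf{Section \ref{S6}}, and the remaining results in \textbf{Section \ref{S7}}.

\section{Notation}\label{S2}
\subsection{Wreath products and virtual permutations}
We write $\chi^\zeta$ and $d_\zeta$ for the character and the dimension of $\zeta\in\widehat G$. The set $[G]$ of conjugacy classes, called \emph{colours}, carries the image $dc$ of the Haar probability measure.

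Put $\Gamma_n=G^n\rtimes S_n$, so that $\Gamma=\bigcup\Gamma_n$. We picture $((g_1,\dots,g_n),s)\in\Gamma_n$ as the set of arrows $j\to s(j)$ with labels $g_{s(j)}$. The colour $c_\gamma$ of a cycle $\gamma$ is the class of the product of its labels. Let $d^\circ x$ be the product of Haar probability measure on $G^n$ and counting measure on $S_n$.

The projection $\Gamma_{n+1}\to\Gamma_n$ erases the vertex $n+1$ and composes the two arrows meeting there. The projective limit is $\SG$. Its points are sequences $x=(x_n)$, and $W=(w_1,w_2)$ acts by $x\mapsto w_2^{-1}xw_1$; see \cite[\S\S4--5]{S2}. We write $xw$ for the action of $(w,e)$. The subgroup $K_n\subset K$ consists of the elements supported on $\{n+1,n+2,\dots\}$.

\subsection{Characters}
The irreducible characters $\chi^\Lambda$ of $\Gamma_M$ are indexed by families $\Lambda=(\Lambda(\zeta))$ of Young diagrams with $M$ boxes in all. We use three known facts. The first two are from \cite{HHH,HH}, and the third is \cite[Theorem 7.1]{S2}.

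(C1) The function $f_\omega$ is multiplicative over disjoint cycles. If $w\in\Gamma_n$ is an $n$-cycle of colour $c$ and $\omega\in\triangle_0$, then
\[
f_\omega(w)=\sum_{y\in\omega}k_w(y),\qquad
k_w(\xi,\zeta)=d_\zeta^{-n}\chi^\zeta(c)\,|\xi|\,\xi^{n-1}.
\]

(C2) Suppose that $M\to\infty$ and that the Frobenius coordinates of the diagrams $\Lambda(\zeta)$, divided by $M$, converge to the coordinates of $\omega\in\triangle_0$. Then $\chi^\Lambda(w)/\chi^\Lambda(e)\to f_\omega(w)$.

(C3) Let $p_1,p_2,\dots$ be central functions on $G$, and put $\Psi(x)=\prod_\gamma p_{|\gamma|}(c_\gamma)$, the product being over the cycles of $x$. Then $\langle\Psi,\chi^\Lambda\rangle=\prod_\zeta s_{\Lambda(\zeta)}$, where the Schur function with index $\zeta$ is evaluated at the power sums $\langle p_k,\chi^\zeta\rangle_G$.

\section{Flat bundles over configuration spaces}\label{S3}
\subsection{Definitions}
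We use two spaces of the form $\X=(0,\infty)\times C$. For a point $y=(t,c)$ we write $|y|=t$ and $dy=dt\,dc$.
\begin{itemize}
\item[(B)] $C=[G]$, and all charges are zero.
\item[(F)] $C=\widehat G\times\{+,-\}$ with counting measure. The point $(t,\zeta,\pm)$ is identified with $(\pm t,\zeta)$ and has the charge $e(y)\in Q$ defined above.
\end{itemize}
A \emph{configuration} is a countable multiset $Y\subset\X$ with $|Y|:=\sum_{y\in Y}|y|<\infty$. In case (F) it also carries a \emph{label} in $Q$. By convention, adding a point $y$ adds $e(y)$ to the label, and removing $y$ subtracts it. A configuration is \emph{neutral} if its label is zero. We regard $\triangle_0$ as the set of neutral configurations of type (F) and length one.

Let $\lambda$ be the measure $\sum_{r\ge0}dy_1\cdots dy_r/r!$ on finite subsets of $\X$. Let $\lambda^s_Y$ be Lebesgue measure on the nonempty finite sets $F$ for which $Y\cup F$ is neutral of length $s$.

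\begin{defn}
A $\sigma$-finite measure $\nu$ on configurations is \emph{tolerant} if its Campbell measure $\int\nu(dZ)\sum_{y\in Z}\delta_{(Z\setminus y,\,y)}$ is equivalent to $\nu(dY)\,dy$.

A \emph{flat bundle} consists of a tolerant measure class $\nu\ne0$, a measurable field $\cE_Y$ of nonzero separable Hilbert spaces, and measurable unitaries $U(Y,y):\cE_{Y\cup y}\to\cE_Y$ such that almost everywhere
\begin{equation}\label{flat}
U(Y,y)\,U(Y\cup y,y')=U(Y,y')\,U(Y\cup y',y).
\end{equation}
Morphisms are bounded decomposable operators that commute with $U$.
\end{defn}

If $\nu'\ll\nu$ are both tolerant, then $\nu'$ is equivalent to the restriction of $\nu$ to an \emph{invariant} set $A$. This means that $1_A(Y\cup y)=1_A(Y)$ almost everywhere. Indeed, take for $A$ the set where $d\nu'/d\nu>0$, and compare the two Campbell measures.

\subsection{Shells}
Fix a flat bundle and $s>0$. Let $\nu_s$ be the image of $\nu(dY)\,dc$ under the map
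\[
(Y,c)\mapsto X=Y\cup y_0,\qquad y_0=(s-|Y|,c),
\]
restricted to the pairs for which $X$ is neutral and $y_0$ is its longest point. On nonempty neutral configurations, $\nu$ is equivalent to $\int\nu_s\,ds$. The point of this definition is that $\nu_s$ exists for \emph{every} $s$.

\begin{lem}\label{Lshell}
{\rm(a)} Let $X$ have the class $\nu_s$, and let $F$ be a random nonempty finite subset of $X$. Then $(X\setminus F,F)$ has the class $\nu(dY)\lambda^s_Y(dF)$. In particular, in case {\rm(F)} the measure $\nu_1$ is quasi-invariant.

\noindent{\rm(b)} For every smooth $\sigma$ on $\triangle_0$ there is a tolerant $\nu$ with $\sigma\ll\nu_1$. If $\sigma$ is quasi-invariant and $m$ is invariant, there is a flat bundle with $\nu_1\sim\sigma$ and rank $m$.
\end{lem}

\begin{proof}
(a) By iterated tolerance, removing a random finite subset from a configuration of class $\nu$ gives the class $\nu\otimes\lambda$. Apply this to $X\setminus y_0$. On the event $y_0\in F$ we obtain the asserted class, restricted to the set where the longest point lies in $F$.

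On the event $y_0\notin F$, write $X\setminus F=Y'\cup y_0$. Solve the length constraint for a point of $F$ instead of for $y_0$. The triple $(Y',y_0,F)$ then has the class $\nu(dY')\,dy_0\,\lambda^s_{Y'\cup y_0}(dF)$, restricted to the set where $y_0$ is longest. By tolerance this gives the remaining part of the asserted class.

(b) Let $\nu^0$ be the law of the labelled configuration $Y=\omega\setminus F$ in Definition \ref{Dsmooth}. Let $\nu$ be the class of $Y\cup F'$, where $(Y,F')$ has the class $\nu^0\otimes\lambda$.

Removing a point of $F'$ gives the class $\nu\otimes dy$. Now remove a point $y$ of $Y$. The set $F\cup y$ is another possible choice of $F$, and it has at least two points. By smoothness, the law of $(Y\setminus y,y)$ is absolutely continuous with respect to $\nu^0\otimes dy$. Hence $\nu$ is tolerant. By (a), $\nu_1$ is the class of $Y\cup F$ under $\nu^0(dY)\lambda^1_Y(dF)$. It dominates $\sigma$, and it is equivalent to $\sigma$ if $\sigma$ is quasi-invariant.

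An invariant $m$ has the form $m(\omega)=m^0(Y)$, and $m^0$ is almost surely unchanged by further removals. Let $r(Z)$ be the limit, as $\eps\to0$, of the value of $m^0$ on $Z$ with its points longer than $\eps$ removed. Take $\cE_Z=\C^{r(Z)}$ and $U=1$.
\end{proof}

On the shell we put $\cE_X=\cE_{X\setminus y_0}$. For any other $y\in X$, the spaces $\cE_{X\setminus y_0}$ and $\cE_{X\setminus y}$ are identified through $\cE_{X\setminus\{y_0,y\}}$. This defines $U(X\setminus y,y)$, and \eqref{flat} remains true. So we have well-defined deletion unitaries $\cE_X\to\cE_{X\setminus F}$ for all finite $F$. Put
\[
\cM=L^2(\nu;\cE),\qquad \cM_s=L^2(\nu_s;\cE).
\]
The space $\cM$ is graded by the label. Its neutral part $\cM^0$ is the sum of $\int^\oplus\cM_s\,ds$ and the fibre over the empty configuration, if that fibre is present.

\subsection{Annihilation operators}
Let $H$ be multiplication by $|Y|$; we call it the \emph{energy}. Let $E_L$ be its spectral projection onto $[0,L]$, and put $\cM^{\rm fin}=\bigcup_LE_L\cM$. If $\varrho$ is the density of the Campbell measure, set
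\begin{equation}\label{ann}
(\ba(y)\Phi)(Y)=\pm\bigl(|y|\varrho(Y,y)\bigr)^{1/2}U(Y,y)\Phi(Y\cup y).
\end{equation}
The sign is $+$ in case (B). In case (F) it is the parity of the number of points of $Y$ longer than $y$. We have $\int\|\ba(y)\Phi\|^2dy=\langle H\Phi,\Phi\rangle$. Therefore the operators $a(f)=\int f(y)\ba(y)\,dy$ satisfy
\begin{equation}\label{bound}
\|a(f)E_L\|\le\sqrt L\,\|f\|_{L^2(|y|\le L)}.
\end{equation}

Let $\cF$ be the Fock space over $\X$, symmetric in case (B) and antisymmetric in case (F). It corresponds to the trivial line bundle over finite configurations labelled by their charge. Let $\cF_\eps$ be the Fock space over $\{|y|>\eps\}$. Deleting all points longer than $\eps$ gives a factorization
\begin{equation}\label{fact}
\cM=\cF_\eps\otimes\cN_\eps,\qquad H=H_\eps+H'_\eps,\qquad H'_\eps\ge0.
\end{equation}
Here $H_\eps$ is the Fock energy, and $a(f)$ acts on the first factor when $f$ is supported in $\{|y|>\eps\}$. Consequently
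\begin{equation}\label{rel}
\begin{gathered}
{}[a(f),a(f')]_\mp=0,\qquad [a(f),a(f')^*]_\mp=\int|y|f\overline{f'}\,dy,\\
e^{i\tau H}a(f)e^{-i\tau H}=a(e^{-i\tau|y|}f),
\end{gathered}
\end{equation}
with commutators in case (B) and anticommutators in case (F).

We now take these relations as axioms. A \emph{module} is a separable graded Hilbert space with a self-adjoint operator $H\ge0$ of degree zero and operators $a(f)$ that satisfy \eqref{rel}. Here $f$ ranges over the $L^2$ functions supported in sets $\{\eps\le|y|\le1/\eps\}$. We require that $a(f)$ and $a(f)^*$ act on $\cM^{\rm fin}$ and change the degree as in \eqref{ann}. We also require $a(f)E_L$ to be bounded, and to be linear and norm continuous in $f$ on each of these $L^2$ spaces. A module is \emph{minimal} if $0$ belongs to the spectrum of $H$ in every nonzero submodule.

\begin{prop}\label{Pmod}
Every module has the factorizations \eqref{fact}. It is minimal if and only if $H_\eps\uparrow H$ as $\eps\downarrow0$. The category of flat bundles is equivalent to that of nonzero minimal modules.
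\end{prop}

\begin{proof}
Let $f$ be supported in $\{|y|>\eps\}$. By the last relation in \eqref{rel}, $a(f)$ maps $E_L\cM$ into $E_{L-\eps}\cM$. Let $\cN_\eps$ be the closure of the space of vectors in $\cM^{\rm fin}$ killed by all these $a(f)$. By \eqref{rel}, the operators $a(f)^*$ generate from $\cN_\eps$ a copy of $\cF_\eps\otimes\cN_\eps$.

The orthogonal complement of this copy is invariant under $H$ and under these $a(f)$. A nonzero vector of bounded energy in it could be lowered, in finitely many steps, to a nonzero vector of $\cN_\eps$. So the complement is zero. This proves \eqref{fact}, with $H'_\eps=1\otimes H|_{\cN_\eps}$.

The commuting operators $H'_\eps$ decrease to an operator $H'_0$ with $0\le H'_0\le H$. Its spectral subspaces are submodules. Hence a minimal module has $H'_0=0$. Conversely, if $H'_0=0$, then in every nonzero submodule the spaces $\cN_\eps$ contain vectors of arbitrarily small energy.

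Given a minimal module, diagonalize the grading together with the operators that count the points in Borel subsets of $\{|y|>\eps\}$, for all $\eps$. These operators commute, so $\cM=L^2(\nu;\cE)$. Since $H_\eps\uparrow H$, we have $H=|Y|<\infty$.

By \eqref{fact}, the class $\nu$ is the product of $\lambda$ on $\{|y|>\eps\}$ with a class on the remaining points and the label. The fibre depends only on the latter data. This gives tolerance and the unitaries $U(Y,y)$ for $|y|>\eps$. They do not depend on $\eps$, because for $\eps'<\eps$ the space $\cN_\eps$ is the tensor product of $\cN_{\eps'}$ with the Fock space over $\{\eps'<|y|\le\eps\}$. The two constructions are mutually inverse. A morphism of modules commutes with the counting operators, so it is decomposable, and it commutes with $U$ by \eqref{ann}.
\end{proof}

\subsection{Restriction of vectors to a shell}
Define $\ba_s:\cM_s\to L^2(C;\cM)$ by \eqref{ann}, with $y=(s-|Y|,c)$ and with the density supplied by Lemma \ref{Lshell}(a). Then $\ba_s^*\ba_s=s$.

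Let $t\mapsto f(t,\cdot)\in L^2(C)$ be bounded and continuous on $(0,2]$, and let $\|f\|_\infty$ be its supremum norm. In case (F) we assume that $f$ is carried by one element of $C$. For $0<s<2$ put
\[
a_s(f)\Phi=\int_Cf(s-H,c)\,(\ba_s\Phi)(c)\,dc .
\]
Then $\|a_s(f)\|\le\sqrt s\,\|f\|_\infty$.

Let $\cD$ be the span of the vectors $\phi=E_2\,a(f)^*\eta$, where $\eta\in E_2\cM$ has the degree that makes $\phi$ neutral. By Fubini's theorem, the component of $\phi$ in $\cM_s$ is
\[
\phi_s=a_s(f)^*\eta
\]
for almost every $s\in(0,2)$. We use this formula to define $\phi_s$ for all such $s$. It gives
\begin{equation}\label{sup}
\|\phi\|_*:=\sup_{0<s<2}\|\phi_s\|\le\sqrt2\,\|f\|_\infty\|\eta\|.
\end{equation}

\begin{lem}\label{Lcont}
{\rm(a)} For $\phi,\phi'\in\cD$ the function $s\mapsto\langle\phi_s,\phi'_s\rangle$ is continuous. In particular, $\phi_s$ depends only on $\phi$.

\noindent{\rm(b)} In case {\rm(B)}, the map $s\mapsto\ba_s\phi_s$ is norm continuous.

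\noindent{\rm(c)} The vectors $\phi_1$ span a dense subspace of $\cM_1$. This remains true if $f=f_1(t)f_2(c)$, where $f_2$ runs over an orthonormal basis and $f_1$ over a family of functions with no common zero in $(0,1]$.
\end{lem}

\begin{proof}
(a) The value $\phi_s(X)$ is a sum over the points of $X$. We separate the terms of the inner product in which the two points coincide from those in which they differ. This gives
\begin{multline*}
\langle\phi_s,\phi'_s\rangle=\int_C\bigl\langle(s-H)_+(\bar ff')(s-H,c)\,\eta,\eta'\bigr\rangle\,dc\\
\pm\int\!\!\int\bigl\langle A(s-|Z|-t,Z),A'(t,Z)\bigr\rangle\,dt\,\nu(dZ),
\end{multline*}
where $A(t)=\int_Cf'(t,c)\ba(t,c)\eta\,dc$ and $A'(t)=\int_Cf(t,c)\ba(t,c)\eta'\,dc$. The first term is continuous by dominated convergence. The functions $A$ and $A'$, extended by zero, lie in $L^2(\R;\cM)$. So the second term is continuous, by the continuity of translations in $L^2$.

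(b) Applying (a) with $f'$ independent of $t$ shows that $\ba_s\phi_s$ is weakly continuous. Its squared norm $s\|\phi_s\|^2$ is also continuous.

(c) A vector orthogonal to all these $\phi_1$ is killed by $\ba_1$, and $\ba_1$ is an isometry.
\end{proof}

\section{Central systems as flat bundles}\label{S4}
\subsection{The circle model}
Let $X$ be a random configuration of type (B) with $|X|=1$. Represent each $(t,c)\in X$ by an oriented circle of length $t$, carrying a flat principal $G$-bundle with holonomy in $c$. Drop independent uniform points $1,2,\dots$ into the total space. Draw an arrow from each of the first $n$ points to the next of them along its circle, and label it by parallel transport. This defines $x_n$, and $x=(x_n)$ has a $K$-invariant law.

Every $K$-invariant quasi-invariant probability measure $\mu$ arises in this way. Indeed, the cycles of $x$ form an exchangeable partition of $\{1,2,\dots\}$ with coloured blocks. By Kingman's theorem \cite{Ki}, each block is a singleton or has positive frequency. If singletons occurred, then with positive probability both $1$ and $2$ would be singletons. Multiplication by $(12)$ would then produce a block of size two, which has probability zero. So the coloured partition is obtained by sampling from the configuration $X(x)$ of frequencies and colours. Finally, conjugation invariance determines the law of $x_n$ given the coloured partition of $\{1,\dots,n\}$.

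The first $n$ points cut the circles they visit into $n$ arcs. Let $\ell_i$ be the length of the arc ending at $i$, and let $Y_n$ be the configuration of unvisited circles. We use three properties of the model.

(P1) By the Hewitt--Savage law, the $K_n$-invariant functions are the functions of $(x_n,\ell,Y_n)$. The $K$-invariant functions are the functions of $X$.

(P2) Given $X$, a circle of length $t$ receives $k$ specified points in a specified cyclic order with weight $t$ times Lebesgue measure on the simplex of arc lengths. The labels are Haar distributed, conditionally on the colour.

(P3) Right multiplication by $\Gamma_n$ changes $x_n$. It preserves $\ell$, $Y_n$, the positions of the later points on the arcs and on the unvisited circles, and the parallel transports from these points to the ends of their arcs or around their circles. Given $(\ell,Y_n)$, these data are independent of $x_n$. Hence $\mu$ is quasi-invariant if and only if, for every $n$, the law of $(x_n,\ell,Y_n)$ is equivalent to the product of $d^\circ x_n$ and the law of $(\ell,Y_n)$.

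\subsection{The equivalence}
Take a flat bundle of type (B), and let $X$ have a law equivalent to $\nu_1$. By Lemma \ref{Lshell}(a) and (P2), the law of $(x_n,\ell,Y_n)$ is equivalent to
\begin{equation}\label{class}
d^\circ x_n\,d\ell\,\nu(dY)\quad\text{on the set }\ell_1+\dots+\ell_n=1-|Y|.
\end{equation}
So $\mu$ is quasi-invariant. Put $\cE_x=\cE_{X(x)}$, and let $U_n(x):\cE_x\to\cE_{Y_n}$ be the deletion of the visited circles. For $w\in\Gamma_n$ set
\begin{equation}\label{coc}
\kappa(x,(w,e))=U_n(x)^{-1}U_n(xw).
\end{equation}
By flatness this does not depend on $n$. It is equivariant under $K$, so it extends to a cocycle of $\Gamma\times\Gamma$ that is trivial on $K$.

\begin{prop}\label{Psys}
This construction is an equivalence between flat bundles of type {\rm(B)} and central systems.
\end{prop}

\begin{proof}
Take a central system. We construct its flat bundle first over $\{|Y|<1\}$.

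\emph{The measure.} Let $\nu$ be the law of $Y_1$. By (P3), the law of $(\ell,Y_n)$ has the same class on every coset of $G^n$ in $\Gamma_n$. On the coset of an $n$-cycle we have $Y_n=Y_1$, and $\ell$ is uniform on its simplex. So \eqref{class} holds. For $n=2$ and the identity permutation we have $Y_1=Y_2\cup y$, where $y$ is the circle of the point $2$. Thus \eqref{class} says that $\nu$ is tolerant in the region $|Y|+|y|<1$.

\emph{One point.} For $w\in\Gamma_n$, the function $\kappa(x,(w,e))$ is $K_n$-invariant, so it depends only on $(x_n,\ell,Y_n)$. The group $\Gamma_n$ acts freely and transitively on $x_n$. Therefore
\[
\kappa(x,(w,e))=u_n(x)^{-1}u_n(xw)
\]
for a unitary function $u_n(x_n,\ell,Y_n)$. This function is unique up to a left factor depending on $(\ell,Y_n)$. We say that $u_n$ \emph{trivializes} $\Gamma_n$.

For $n=1$, equivariance and uniqueness give
\[
u_1(kgk^{-1},Y)=\theta_Y(k)\,u_1(g,Y)
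\]
for almost all $(k,g)$, where $\theta_Y$ is a unitary representation of $G$. Replacing $k$ by $kg$ shows that $\theta_Y(g)=1$. So $u_1$ depends only on the colour of $g$ and on $Y$. We take $u_1$ as the deletion of one circle from $X$, and its target space as $\cE_Y$. Whenever the first $n$ points visit only one circle, this deletion trivializes $G^n$, by equivariance.

\emph{Two points.} There is a unique $u_2$ that equals this deletion when the points $1$ and $2$ lie on one circle. By uniqueness, $u_2$ is invariant under conjugation by $\Gamma_2$.

Suppose that the two points lie on different circles $y_1,y_2$. Both $u_2$ and $u_1$ trivialize $\Gamma_1$. So $u_2=U(Y_2,y_2)\,u_1$, where the first factor does not depend on the colour of $y_1$. This defines $U$. Invariance under $(12)$ shows that deleting $y_1$ and $y_2$ from $X$ in either order gives $u_2$.

\emph{Three points.} Deletion of the visited circles is now defined on every coset of $G^3$ in $\Gamma_3$ except the identity coset. By the previous step, it trivializes $G^3$ and every transposition connecting a $3$-cycle with a permutation of type $(2,1)$. These transpositions connect the five cosets. So we may choose $u_3$ equal to the deletion on all of them.

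Now let the three points lie on different circles $y_1,y_2,y_3$. Passing to this coset by the transposition $(12)$ gives
\[
u_3=U(Y_3,y_3)\,U(Y_3\cup y_3,y_2)\,u_1 .
\]
Passing to it by $(13)$ gives the same expression with $y_2$ and $y_3$ interchanged. This is \eqref{flat}.

Deletion of the visited circles is therefore defined for every $n$. It trivializes each transposition and each factor $G$, and these generate $\Gamma_n$. So \eqref{coc} holds.

\emph{Extension.} Every configuration has length less than one after finitely many deletions. Extend $\nu$ by adding $\lambda$-distributed finite sets, and use $U$ to identify the fibres. By \eqref{flat} this gives a flat bundle, unique up to isomorphism, and its system is the original one.

\emph{Morphisms.} By taking direct sums it suffices to consider endomorphisms. An endomorphism of a system is a decomposable operator $B(x)$. It commutes with $K$ exactly when it depends only on $X$. It commutes with $\Gamma_n$ exactly when $U_n(x)B(x)U_n(x)^{-1}$ does not depend on $x_n$. For $n=1$ this defines a field $B(Y)$, and for $n=2$ it says that this field commutes with $U$. The converse is clear from \eqref{coc}.
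\end{proof}

\subsection{The operators $P_KT(w,e)P_K$}
For $x_n\in\Gamma_n$ and $\ell\in(0,\infty)^n$, each cycle $\gamma$ of $x_n$ defines a point $y_\gamma=(\sum_{i\in\gamma}\ell_i,\,c_\gamma)$. For $\Phi\in\cM^{\rm fin}$ put
\[
(V\Phi)(x_n,\ell)=\prod_\gamma\ba(y_\gamma)\,\Phi\ \in\ L^2(d^\circ x_n\,d\ell;\cM).
\]
By (P2), $V^*V=H^n$. For $w\in\Gamma_n$ let $R(w)$ be the right shift $x_n\mapsto x_nw$, and put
\[
\mathsf B(w)=V^*R(w)V .
\]
This operator preserves the total length. It is the direct integral of the operators $\mathsf B_s(w)=V_s^*R(w)V_s$ on $\cM_s$, where $V_s$ is obtained by eliminating $\ell_1$:
\begin{equation}\label{Vs}
(V_s\Phi)(x_n,\ell_2,\dots,\ell_n)=1_{\{H+\ell_2+\dots+\ell_n<s\}}\prod_{\gamma\ne\gamma_1}\ba(y_\gamma)\,(\ba_s\Phi)(c_{\gamma_1}).
\end{equation}
Here $\gamma_1$ is the cycle containing $1$.

\begin{lem}\label{Lhecke}
We have $\cH^K=\cM_1$ and $P_KT(w,e)P_K=\mathsf B_1(w)$. For $\phi,\phi'\in\cD$, the function $s\mapsto\langle\mathsf B_s(w)\phi_s,\phi'_s\rangle$ is continuous on $(0,2)$.
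\end{lem}

\begin{proof}
Multiply by $U_n(x)$ and by the square root of the density of $(x_n,\ell,Y_n)$ with respect to \eqref{class}. By (P1), this identifies $\cH^{K_n}$ with the $L^2$ space of \eqref{class}. By \eqref{coc} and (P3), $T(w,e)$ becomes $R(w)$. By (P2), the inclusion of $\cH^K$ becomes $V_1$. This proves the first assertion.

In \eqref{Vs}, the vector $\ba_s\phi_s$ is norm continuous by Lemma \ref{Lcont}(b). The product over $\gamma\ne\gamma_1$ is a fixed bounded operator in the region where the energy and all $\ell_i$ are at most $2$. For $n\ge2$ the indicator is strongly continuous in $s$, because $\ell_2$ carries Lebesgue measure. For $n=1$ it can be omitted.
\end{proof}

\section{The common algebra of the two types of flat bundles}\label{S5}
From now on $a(f)$ denotes annihilation operators of type (B), and $b(f)$ those of type (F). For a function $f$ on $(0,\infty)$ put $a_\zeta(f)=a(f\otimes\overline{\chi^\zeta})$. For $h\in L^2(\R)$ put
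\[
\psi_\zeta(h)=b\bigl(|\xi|^{-1/2}h\,1_{\xi>0}\bigr)+b\bigl(|\xi|^{-1/2}\bar h\,1_{\xi<0}\bigr)^*,
\]
where both arguments are carried by the index $\zeta$. The operators $\psi_\zeta(h)=\int h(\xi)\psi_\zeta(\xi)\,d\xi$ satisfy the canonical anticommutation relations, and $\|\psi_\zeta(h)\|=\|h\|_2$. They generate a $Q$-graded $C^*$-algebra $\mathfrak A$. Its part $\mathfrak A_0$ of degree zero is generated by $1$ and the \emph{bilinears} $\psi_\zeta(h')^*\psi_\zeta(h)$.

\subsection{The boson--fermion correspondence in Fock space}
We quote the classical correspondence on the line; see \cite{CR}. On the neutral part $\cF^{F,0}$ of the fermionic Fock space, the operators
\begin{equation}\label{bf1}
a_\zeta(f)=\iint_{\xi>\xi'}f(\xi-\xi')\,\psi_\zeta(\xi')^*\psi_\zeta(\xi)\,d\xi\,d\xi'
\end{equation}
satisfy the relations \eqref{rel} of type (B), and the vacuum $\Omega$ is cyclic for them. For several indices $\zeta$ one takes the tensor product. Hence $\cF^{F,0}=\cF^B$, with the same $\Omega$ and $H$.

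Let $\mathcal S$ be the class of compactly supported functions $h(\xi)=\int\check h(u)e^{iu\xi}du$ with $\check h(u)=O(e^{-|u|^{2/3}})$. It contains the compactly supported Gevrey functions of order less than $3/2$. So it is dense in $L^2(\R)$ and contains bump functions with arbitrarily small support. For $h,h'\in\mathcal S$ we have the vertex operator formula
\begin{multline}\label{bf2}
\psi_\zeta(h')^*\psi_\zeta(h)=\int_{-\infty}^0h\overline{h'}\,d\xi\\
+\iint\overline{\check h'(v)}\,\check h(u)\,
\frac{e^{a_\zeta(f_{uv})^*}e^{-a_\zeta(f_{uv})}-1}{i(u-v)}\,du\,dv,
\end{multline}
where $f_{uv}(t)=(e^{ivt}-e^{iut})/t$. This is an identity of forms on vectors of bounded energy.

To verify it, put $\psi[u]=\int e^{iu\xi}\psi_\zeta(\xi)\,d\xi$. By \eqref{bf1}, the product $\psi[v]^*\psi[u]$ has the same commutation relations with all $a(f)$ and $a(f)^*$ as the product of exponentials in \eqref{bf2}. Its vacuum expectation is $(i(u-v)+0)^{-1}$. These data determine all matrix elements.

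We have $|f_{uv}|\le|u-v|$ and $\|f_{uv}\|_2^2=\pi|u-v|$. By \eqref{bound},
\begin{equation}\label{exp}
\|e^{\pm a_\zeta(f_{uv})}E_L\|\le e^{\sqrt{\pi L|u-v|}}.
\end{equation}
So the integral in \eqref{bf2}, compressed to bounded energy, converges in norm.

\subsection{The algebra $\cC$}
Let $\cC$ be the $C^*$-algebra on $\cF^B$ generated by the operators $\varphi(H)$ and $a(f)\varphi(H)$, where $\varphi\in C_c[0,\infty)$. The operators $\varphi(H)$ contain an approximate unit of $\cC$.

\begin{lem}\label{Lalg}
{\rm(a)} For $f\in C_c^\infty(0,\infty)$ we have
\[
a_\zeta(f)\varphi(H)=\sum_j\psi_\zeta(h'_j)^*\psi_\zeta(h_j)\varphi(H),\qquad\sum_j\|h_j\|_\infty\|h'_j\|_\infty<\infty .
\]
The functions $h_j,h_j'$ are smooth and supported in a fixed compact set. For each $j$ their supports are disjoint, and either $h_j$ is supported in $[\delta,\infty)$ or $h'_j$ is supported in $(-\infty,-\delta]$. Here $\delta>0$ does not depend on $j$.

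\noindent{\rm(b)} The algebra $\cC$ is also generated by the operators $\varphi(H)$ and their products with bilinears.

\noindent{\rm(c)} If $h,h'\in\mathcal S$ and the bilinear $J=\psi_\zeta(h')^*\psi_\zeta(h)$ kills $\Omega$, then
\[
J\varphi(H)=\iint A_{uv}\,a_\zeta\Bigl(\frac{f_{uv}}{u-v}\Bigr)\varphi(H)\,du\,dv,
\]
where $A_{uv}\in\cC$ is norm continuous and integrable.
\end{lem}

\begin{proof}
Let $\varphi$ be supported in $[0,L]$.

(a) The terms of \eqref{bf1} with $\xi>L$ or $\xi'<-L$ vanish on $E_L\cF$. So we may replace the kernel by a smooth compactly supported one. If $f$ vanishes on $(0,8\delta]$, this kernel is supported in $\{\xi-\xi'\ge8\delta\}$. A partition of unity splits it into finitely many kernels, each supported inside a square of side $\delta$. Each of these is a rapidly convergent Fourier series multiplied by a product of two cutoff functions. The squares meeting $\{\xi-\xi'\ge8\delta\}$ have the stated properties.

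(b) One inclusion follows from (a) and \eqref{bound}. For the other, let $J$ be a bilinear with $h,h'\in\mathcal S$. It changes the energy by a bounded amount. So $J\varphi(H)=\varphi_1(H)J\varphi(H)$ if $\varphi_1\in C_c[0,\infty)$ equals one on a long enough interval. By \eqref{bf2} and \eqref{exp}, this operator is a norm convergent integral of elements of $\cC$. Finally, $\mathcal S$ is dense in $L^2(\R)$.

(c) The constant term in \eqref{bf2} is $\langle J\Omega,\Omega\rangle=0$. Abbreviate $a=a_\zeta(f_{uv})$ and write
\[
e^{a^*}e^{-a}-1=e^{a^*}(e^{-a}-1)+(e^{a^*}-1).
\]
Let $Z$ be the contribution of the last term to \eqref{bf2}, multiplied on the left by $E_{L'}$. Then $Z\Omega=E_{L'}J\Omega=0$, and $Za(g)^*=E_{L'}a(g)^*Z$ for every $g$. Hence $Z=0$ for every $L'$. The first term gives the assertion, with
\[
A_{uv}=i\,\overline{\check h'(v)}\,\check h(u)\,\varphi_1(H)e^{a^*}\sum_{j\ge0}\frac{(-a)^j}{(j+1)!}\,\varphi_1(H).
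\]
This is integrable by \eqref{bound}, as in \eqref{exp}.
\end{proof}

A nondegenerate representation of $\cC$ determines an operator $H\ge0$. We call the representation \emph{minimal} if $0$ belongs to the spectrum of $H$ in every nonzero subrepresentation. All representations are assumed separable.

\begin{prop}\label{Pdual}
The minimal modules of type {\rm(B)}, the minimal representations of $\cC$, and the minimal modules of type {\rm(F)} form equivalent categories. For corresponding objects, $\cC$ acts on $\cM^B=\cM^{F,0}$, and both sets of generators act as the operators of the same names.
\end{prop}

\begin{proof}
\emph{From modules to representations.} Take a minimal module of either type. Let $A$ be a $*$-polynomial in the corresponding generators of $\cC$, with all test functions supported in a compact set away from zero. Such polynomials are dense in $\cC$.

Let $A^\eps$ be the same polynomial with $H$ replaced by $H_\eps$. For small $\eps$ it acts on the first factor in \eqref{fact}. Since $H_\eps\uparrow H$, we have $A^\eps\to A$ strongly. Therefore
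\[
\|A\|_{\cM}\le\sup_\eps\|A\|_{\cF_\eps}.
\]
In case (B) the right side is at most $\|A\|_\cC$. The same is true in case (F). Indeed, a homogeneous vector of $\cF_\eps$ can be made neutral by creating a fixed number of points shorter than $\delta$. For small $\delta$ these creation operators commute with the bilinears in $A$, and they shift $H$ by $O(\delta)$. Letting $\delta\to0$ proves the bound. So $\cC$ acts on the neutral part of the module.

\emph{From representations to modules of type {\rm(B)}.} The images of $a(f)\varphi(H)$ define $a(f)$ on vectors of bounded energy. The relations \eqref{bound} and \eqref{rel}, multiplied by $\varphi(H)$, are statements about $\cC$. So they hold in the representation.

\emph{From representations to modules of type {\rm(F)}.} Let $\cM^0$ be the representation space. By Lemma \ref{Lalg}(b), $\mathfrak A_0$ consists of multipliers of $\cC$, so it acts on $\cM^0$. Let $\cM$ be the representation of $\mathfrak A$ induced by means of the conditional expectation $\mathfrak A\to\mathfrak A_0$. It is graded, and its neutral part is $\cM^0$.

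Let $\alpha_\tau$ be the automorphism of $\mathfrak A$ implemented by $e^{i\tau H}$ in Fock space. Extend $H$ to $\cM$ by $e^{i\tau H}(B\eta)=\alpha_\tau(B)e^{i\tau H}\eta$. We claim that $H\ge0$. Let $B\in\mathfrak A$ be homogeneous. Let $\theta(H)=\int\check\theta(\tau)e^{i\tau H}d\tau$, where $\theta$ is smooth with compact support in $(-\infty,0)$. Then $\|\theta(H)B\varphi(H)\eta\|^2$ is the expectation in $\eta\in\cM^0$ of the element
\[
\iint\overline{\check\theta(\tau')}\,\check\theta(\tau)\,
\bar\varphi(H)e^{-i\tau'H}\alpha_{\tau'}(B)^*\alpha_\tau(B)e^{i\tau H}\varphi(H)\,d\tau\,d\tau'
\]
of $\cC$. This element is zero, because $H\ge0$ on the whole fermionic Fock space. The claim follows, and $\cM$ is a module.

Every module of type (F) is induced from its neutral part. Indeed, let $\eta\in E_L\cM$ be homogeneous. Choose a product $B$ of orthonormal annihilation operators, supported above $L$, such that $B^*\eta$ is neutral. Then $\eta=BB^*\eta$. In particular, morphisms and submodules correspond to those of the neutral part.

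\emph{Minimality.} In case (B) the two definitions coincide. In case (F) we must check that the bottom of the spectrum of $H$ is the same in all degrees. Let $0\ne\eta\in E_L\cM$. Take infinitely many orthonormal annihilation operators $b(f_j)$ of a prescribed charge, supported in $\{\delta/2<|y|<\delta\}$. By \eqref{fact}, $\sum_j\|b(f_j)\eta\|^2<\infty$. Hence $b(f_j)^*\eta\ne0$ for some $j$, and this vector has energy at most $L+\delta$. Thus the degree can be changed at an arbitrarily small cost in energy.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S6}
The equivalence of categories follows from Propositions \ref{Psys}, \ref{Pmod} and \ref{Pdual}. It remains to construct the unitary operator.

Fix an $n$-cycle $w\in\Gamma_n$. On a module of type (F), let $\mathsf F(w)$ be multiplication by $\sum_{y\in Y}k_w(y)$. We prove that $\mathsf B(w)=\mathsf F(w)$ first in Fock space, then in an arbitrary module, and finally on the shell $s=1$.

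\subsection{The Fock space}
\begin{lem}\label{Lfock}
On $\cF^B=\cF^{F,0}$ we have $\mathsf B(w)=\mathsf F(w)$.
\end{lem}

\begin{proof}
Let $f=\sum f_\zeta\otimes\overline{\chi^\zeta}$ be a finite sum with $f_\zeta\in C_c^\infty(0,\infty)$. The vectors $\Phi=a(f)^{*r}\Omega/r!$ have bounded energy and are total. Let $\Phi$ and $\Phi'$ correspond to $(f,r)$ and $(f',r')$.

For $N\ge1$ put $p_k(c)=(k/N)\overline{f(k/N,c)}$. Let $\Psi$ be the function in (C3) on $\bigsqcup_M\Gamma_M$, restricted to the elements with $r$ cycles. Define $p_k'$ and $\Psi'$ in the same way from $(f',r')$. We compute in two ways the limit of
\[
I_N=\sum_{M\ge n}\frac{M!}{(M-n)!\,N^n}\,\langle R(w)\Psi,\Psi'\rangle_{L^2(\Gamma_M)},
\]
where $\Gamma_M$ carries Haar probability measure.

First, an element of $\Gamma_M$ determines its projection $x_n$, the numbers $k_1,\dots,k_n$ of arrows in its $n$ arcs, and an element of $\Gamma_{M'}$ on the remaining $M'=M-\sum k_i$ vertices. There are $(M-n)!/M'!$ ways to fill the arcs. Put $k(\gamma)=\sum_{i\in\gamma}k_i$. Then $I_N$ is the part of degree $(r,r')$ in $(\bar f,f')$ of
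\begin{multline*}
N^{-n}\sum_{k_1,\dots,k_n}\int\prod_{\gamma\in x_nw}p_{k(\gamma)}(c_\gamma)
\prod_{\gamma\in x_n}\overline{p'_{k(\gamma)}(c_\gamma)}\;d^\circ x_n\\
\times\exp\sum_k\frac{\langle p_k,p'_k\rangle_G}{k}.
\end{multline*}
The formal series $e^{a(f)^*}\Omega$ is an eigenvector of $\ba(y)$ with eigenvalue $|y|\overline{f(y)}$. Hence $I_N$ is a Riemann sum for $\langle\mathsf B(w)\Phi,\Phi'\rangle$.

Second, identify $\chi^\Lambda$ with $\bigotimes_\zeta s_{\Lambda(\zeta)}$. By (C3) and the Cauchy identity,
\[
\Psi=\frac1{r!}\Bigl(\frac1N\sum_{k,\zeta}\overline{f_\zeta(k/N)}\,\mathsf p_k^\zeta\Bigr)^r,
\]
where $\mathsf p_k^\zeta$ are the power sums. By the Murnaghan--Nakayama rule, multiplication by $\mathsf p_k^\zeta$ is the operator $\sum_j\psi_{\zeta,j+k}^*\psi_{\zeta,j}$ on the lattice Fock space. The basis of that space is indexed by Frobenius coordinates; see \cite{Ok}. So the expression in parentheses is the lattice version of the adjoint of \eqref{bf1}.

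Expand its $r$th power by Wick's theorem. A term that leaves $d\le r$ uncontracted pairs contributes to the families $\Lambda$ with $d$ diagonal boxes. It has the prefactor $N^{-r}$ and $r-d$ summation indices, each taking $O(N)$ values. Consequently $N^d\langle\Psi,\chi^\Lambda\rangle$ is, up to a sign depending only on $\Lambda$, a Riemann sum for the fermionic wave function of $\Phi$. The wave function is evaluated at the Frobenius coordinates of $\Lambda$ divided by $N$. These sums are uniformly bounded and vanish unless $M=O(N)$. Now
\[
I_N=\sum_\Lambda\frac{M!}{(M-n)!\,N^n}\,\frac{\chi^\Lambda(w)}{\chi^\Lambda(e)}\,
\langle\Psi,\chi^\Lambda\rangle\,\overline{\langle\Psi',\chi^\Lambda\rangle},
\]
and the sum runs over $2d$ Frobenius coordinates. By (C1), (C2) and bounded convergence, $I_N\to\langle\mathsf F(w)\Phi,\Phi'\rangle$.
\end{proof}

\subsection{An arbitrary module}
\begin{lem}\label{Lgen}
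For corresponding minimal modules, $\mathsf B(w)=\mathsf F(w)$ on $\cM^B=\cM^{F,0}$.
\end{lem}

\begin{proof}
Let $\Phi\in E_L\cM^B$ be a unit vector, and let $\rho$ be the corresponding state. Let $\rho_\eps$ be its reduced density matrix on the factor $\cF^B_\eps$ in \eqref{fact}. We regard $\rho_\eps$ as a state on $\cF^B$, supported on $\{H\le L\}$.

In the notation of the proof of Proposition \ref{Pdual}, $\rho_\eps(A)=\langle A^\eps\Phi,\Phi\rangle$. Hence $\rho_\eps\to\rho$ on $\cC$. In particular, $\rho_\eps(H)\to\rho(H)$.

The number $\rho_\eps(\mathsf B(w))$ is the integral that defines $\langle R(w)V\Phi,V\Phi\rangle$, restricted to the set where all cycles of $x_n$ and of $x_nw$ are longer than $\eps$. By dominated convergence, it tends to $\rho(\mathsf B(w))$.

For a function $k\ge0$ on $\{|y|\le L\}$ that is $O(|y|)$, let $\Sigma(k)$ be multiplication by $\sum_{y\in Y}k(y)$. On $\{H\le L\}$, this operator is a sum of positive terms $b(g_j)^*b(g_j)$. Here $g_j=(k/|y|)^{1/2}e_j$, and $(e_j)$ is an orthonormal basis of functions of definite charge. Each term, multiplied by $\varphi(H)$, lies in $\cC$. Fatou's lemma gives
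\[
\rho(\Sigma(k))\le\liminf\rho_\eps(\Sigma(k)).
\]
Apply this to $k=L^{n-1}|y|\pm\operatorname{Re}k_w$ and to $k=L^{n-1}|y|\pm\operatorname{Im}k_w$. We have $\Sigma(|y|)=H$ both in $\cF^F$ and in $\cM^F$. It follows that $\rho_\eps(\mathsf F(w))\to\rho(\mathsf F(w))$. Lemma \ref{Lfock} and polarization finish the proof.
\end{proof}

\subsection{The shell $s=1$}
Lemma \ref{Lgen} identifies $\cM^B_s$ with $\cM^F_s$ only for almost every $s$. To reach $s=1$ we use Lemma \ref{Lalg} once more.

Consider the vectors in $E_2\cM^B$ whose spectral measure with respect to $H$ has a bounded density. They form a Banach space, in which the squared norm is the essential supremum of this density. By Lemma \ref{Lcont}(a), this norm agrees with $\|\cdot\|_*$ on both $\cD^B$ and $\cD^F$. Let $\cW$ be the intersection of the closures of $\cD^B$ and $\cD^F$.

Both restriction maps $\phi\mapsto\phi^B_s$ and $\phi\mapsto\phi^F_s$ extend to $\cW$. For $\phi,\phi'\in\cW$ and all $s\in(0,2)$,
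\begin{equation}\label{iso}
\langle\phi^B_s,\phi'^B_s\rangle=\langle\phi^F_s,\phi'^F_s\rangle .
\end{equation}
Indeed, both sides are continuous densities of the same spectral measure.

We show that $\cW$ has dense image in both shells. Below we use Lemma \ref{Lalg} with $\varphi=1$ on $[0,2]$. Its identities hold in $\cC$, and hence in our representation.

Let $f\in C_c^\infty(0,\infty)$. Each bilinear in Lemma \ref{Lalg}(a) can be reordered so that its right factor is an annihilation operator supported in $\{|y|\ge\delta\}$. Taking adjoints gives
\[
E_2\,a_\zeta(f)^*\eta=\sum_jE_2\,b(g_j)^*\eta_j,\qquad\sum_j\|g_j\|_\infty\|\eta_j\|<\infty .
\]
By \eqref{sup} the series converges in $\|\cdot\|_*$, so this vector belongs to $\cW$. By Lemma \ref{Lcont}(c), the image of $\cW$ is dense in $\cM^B_1$.

Conversely, let $g=t^{-1/2}h(t)$ be carried by one element of $C$, where $h\in\mathcal S$ is supported in $(0,\infty)$. Choose $g'$ of the same form and the same charge, supported in $(2,\infty)$, with $\|b(g')\|=1$. The operator $J=b(g')^*b(g)$ is a bilinear, up to sign, and it kills $\Omega$. Moreover $b(g)E_2=b(g')JE_2$. Lemma \ref{Lalg}(c) gives
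\[
E_2\,b(g)^*\eta=\pm\iint E_2\,a_\zeta\Bigl(\frac{f_{uv}}{u-v}\Bigr)^*A_{uv}^*\,b(g')^*\eta\;du\,dv .
\]
The functions $f_{uv}/(u-v)$ are bounded by one, and they depend continuously on $(u,v)$ in the supremum norm on $(0,2]$. By \eqref{sup} the integral converges in $\|\cdot\|_*$, so this vector belongs to $\cW$. Hence the image of $\cW$ is dense in $\cM^F_1$.

By \eqref{iso}, the rule $\phi^B_1\mapsto\phi^F_1$ now defines a unitary operator
\[
\cH^K=\cM^B_1\longrightarrow\cM^F_1=L^2(\triangle_0,\nu_1;\cE).
\]

Let $\mathsf F_s(w)$ be multiplication by $\sum_{y\in X}k_w(y)$ on $\cM^F_s$. We have
\[
\mathsf F(w)b(g)^*=b(g)^*\mathsf F(w)+b(g\overline{k_w})^*,
\]
and the same formula holds on each shell. So $\mathsf F(w)$ preserves $\cD^F$ and commutes with restriction. Together with Lemma \ref{Lhecke}, this shows that for $\phi,\phi'\in\cW$ both functions
\[
s\mapsto\langle\mathsf B_s(w)\phi^B_s,\phi'^B_s\rangle,\qquad
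s\mapsto\langle\mathsf F_s(w)\phi^F_s,\phi'^F_s\rangle
\]
are continuous. By Lemma \ref{Lgen} they agree almost everywhere, so they agree at $s=1$. By (C1) and Lemma \ref{Lhecke}, our unitary operator turns $P_KT(w,e)P_K$ into multiplication by $f_\omega(w)$.

It remains to pass from cycles to arbitrary $w$. The projection $P_K$ is the strong limit of the averages over the diagonal copies of $\Gamma_N$. Let $w_1,w_2$ have disjoint supports. A random $\Gamma_N$-conjugate of $w_2$ is disjoint from $w_1$ with probability tending to one. Therefore
\[
P_KT(w_1,e)P_KT(w_2,e)P_K=P_KT(w_1w_2,e)P_K .
\]
Since $f_\omega$ is multiplicative as well, Theorem \ref{T2} is proved.\qed

\section{Proof of Theorem \ref{T1} and of the corollaries}\label{S7}
\subsection{Proof of Theorem \ref{T1}}
Let $(\nu,\cE,U)$ be the bundle given by Theorem \ref{T2}. Take a probability measure $\sigma\sim\nu_1$, and put $m(\omega)=\dim\cE_\omega$. By Lemma \ref{Lshell}(a), $\sigma$ is quasi-invariant. The function $m$ is invariant, because the deletion maps are unitary.

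Let $v_\omega$ be the spherical vector of $T^\omega$. For $\Phi\in\cH^K=L^2(\sigma;\cE)$, send $T(W)\Phi$ to the section
\[
\omega\mapsto T^\omega(W)v_\omega\otimes\Phi(\omega).
\]
By Theorem \ref{T2} this map preserves inner products. The closed span of its image is invariant under multiplication by bounded functions of $\omega$, and it is dense in almost every fibre. This proves \eqref{dec} and part (a). Part (b) follows from Lemma \ref{Lshell}(b) and Theorem \ref{T2}.

The character defined by a unit vector $\Phi$ has spectral measure $\|\Phi(\omega)\|^2\sigma(d\omega)$. This measure is smooth, since it is absolutely continuous with respect to a quasi-invariant one. Conversely, let $P$ be smooth. By Lemma \ref{Lshell}(b), $P\ll\nu_1$ for some tolerant $\nu$. Take the trivial line bundle over $\nu$ and the vector $\Phi=(dP/d\nu_1)^{1/2}$. This proves (c).\qed

\subsection{Proof of Corollary \ref{C1}}
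By Theorem \ref{T2}, an irreducible system corresponds to an irreducible flat bundle. An invariant set defines a subbundle. So $\nu$ has no nontrivial invariant sets, and the rank is constant.

Two tolerant measures $\nu$ and $\nu'$ are both equivalent to restrictions of $\nu+\nu'$ to invariant sets. If neither has nontrivial invariant sets, they are therefore equivalent or mutually singular. The same then holds for $\nu_1$ and $\nu'_1$, by the definition of the shell. This proves (a).

For $q\in Q$, the finite configurations whose charge exceeds their label by $q$ form an invariant set. An irreducible bundle that gives positive mass to this set is concentrated on it. By tolerance its measure class is $\lambda$, and deleting all points identifies every fibre with the fibre over the empty configuration. So it is the trivial line bundle. This bundle is indeed irreducible, which proves (b).\qed

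\subsection{Proof of Corollary \ref{C2}}
Write a diagram with $N$ boxes in Frobenius notation $(p_1,\dots,p_d\,|\,q_1,\dots,q_d)$. The $z$-measure gives it a weight proportional to
\begin{multline*}
(zz')^d\prod_{i=1}^d\frac{(1+z)_{p_i}(1+z')_{p_i}(1-z)_{q_i}(1-z')_{q_i}}{(p_i!\,q_i!)^2}\\
\times\biggl(\frac{\prod_{i<j}(p_i-p_j)(q_i-q_j)}{\prod_{i,j}(p_i+q_j+1)}\biggr)^2 .
\end{multline*}
We use three facts from \cite{BO}. After the coordinates are divided by $N$, these measures converge weakly to the spectral measure $P$ of $\chi_{z,z'}$. The measure $P$ is concentrated on $\triangle_0$. Its nonzero coordinates of each sign are almost surely distinct. By Theorem \ref{T1}(c), it suffices to prove that $P$ is smooth.

Fix a finite set $I$ of coordinates. Let $O_\delta$ be the open set where each coordinate in $I$ exceeds $\delta$ and differs from its neighbours by more than $\delta$. Take a diagram whose rescaling lies in $O_\delta$. Change its coordinates in $I$ by integers $v_i$ with sum zero and $|v_i|\le\delta N/4$.

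We claim that the weight changes by a factor bounded above and below independently of $N$. The Pochhammer factors grow like powers of their arguments, so they change by bounded factors. When a coordinate $p$ becomes $p+v$, an unchanged pair $(p_j,q_j)$ contributes the square of
\[
\frac{(p+v-p_j)(p+q_j+1)}{(p-p_j)(p+v+q_j+1)}
=1+\frac{v\,(p_j+q_j+1)}{(p-p_j)(p+v+q_j+1)} .
\]
This ratio lies between $1/2$ and $2$, and it equals $1+O\bigl((p_j+q_j+1)/(\delta N)\bigr)$. Since $\sum_j(p_j+q_j+1)=N$, the product of these ratios is bounded above and below. The same argument applies to a change in a coordinate $q$. Only boundedly many other factors change, each by a bounded amount. This proves the claim.

Letting $N\to\infty$, we find that $P|_{O_\delta}$ is bounded by a constant times the translate of $P$ by any small vector supported on $I$ with sum zero. Average this bound over such vectors. It follows that on $O_\delta$ the conditional law of the coordinates in $I$, given all the others, is absolutely continuous on its simplex. As $\delta\to0$, the sets $O_\delta$ cover almost all of the event that these coordinates are nonzero. Hence $P$ is smooth.\qed

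\end{document}
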